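# An Exact Stratification Theorem for Higher-Order Logic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogaerts et al. (2024) proved that a stratified higher-order logic program has a two-valued well-founded model, which is its only stable model. Their stratification treats every predicate passed as an argument as if it were negated. We prove the same conclusion for the strictly larger class of *polarity-stratified* programs, which allows recursion through arguments of any order. We also prove the converse. The *skeleton* of a program is what remains when its data are erased, and the following three properties are equivalent: the program is polarity-stratified; every program with its skeleton has a two-valued well-founded model; every program with its skeleton has exactly one stable model. Hence no criterion that inspects only the skeleton can accept more programs. Polarity stratification is decidable. It is P-complete at order 1 and $(k-1)$-EXPTIME-complete at every order $k\ge 2$.

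## 1 Introduction

Bogaerts et al. (2024) used approximation fixpoint theory to give well-founded and stable model semantics to the higher-order language $\mathcal{HOL}$. They also extended the stratification of Apt et al. (1988) to this language, and showed that a stratified program has a two-valued well-founded model and therefore a unique stable model (their Theorems 7.3 and 7.4). Later work on expressive power and on equilibrium semantics has kept their notion of stratification (Charalambidis et al. 2025, 2026a, 2026b).

That notion forbids all recursion through arguments, because the predicate receiving an argument might negate it. It therefore rejects a natural use of higher-order programming: defining a monotone operator and taking its least fixpoint. One would like to know how far the hypothesis can be weakened.

For first-order programs, Papadimitriou and Yannakakis (1997) made this question precise. They asked when the *skeleton* of a program, obtained by erasing its terms, guarantees a two-valued well-founded model. Once predicates that can never be derived are discarded, the answer is stratification.

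In this paper we answer the question for all of $\mathcal{HOL}$. We attach to each predicate a finite *summary*, which records whether it can be true and with which signs it uses its arguments. We then assign strata to *calls*, which consist of a predicate and summaries of its arguments. The resulting class contains the stratified programs, and its members have two-valued well-founded models. For every program outside the class, we construct a program with the same skeleton that has either no stable model or at least two. We also determine the complexity of recognizing the class at every order. All proofs are in the appendices.

## 2 A Motivating Example

Listing 1 defines the grounded extension of an argumentation framework with attack relation `E`. It is a simplified form of a program of Bogaerts et al. (2024).

```
attacked E S X   :- S Y, E Y X.
undefended E S X :- E Y X, ~(attacked E S Y).
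defended E S X   :- ~(undefended E S X).
grounded E X     :- defended E (grounded E) X.
```
*Listing 1. Recursion through a monotone argument.*

The last rule is not stratified, because `grounded` occurs inside an argument. However, `attacked` uses `S` positively, so `undefended` uses it negatively and `defended` uses it positively. The recursion is therefore positive.

At higher orders, the sign of a dependency can vary from one call to another.

```
start a.   edge a b.
next P X :- P Y, edge Y X.
step F X :- F reach X.
reach X  :- start X.
reach X  :- step next X.
```
*Listing 2. A dependency whose sign is determined by an argument.*

For an arbitrary `F`, the relation `step F` may depend negatively on `reach`, so it must lie strictly above `reach`. Yet `reach` depends on `step`. No assignment of strata to predicate names meets both requirements. They can be met by placing `step next` in the stratum of `reach`, and the non-monotone calls of `step` one stratum higher.

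## 3 The Language $\mathcal{HOL}$ and its Semantics

We recall the definitions of Bogaerts et al. (2024). Predicate types are $\pi::=o\mid\rho\to\pi$ and argument types are $\rho::=\iota\mid\pi$. Terms are built from typed constants and variables by application. A literal is a term of type $o$, an equality between individuals, or the negation of either. A program is a finite set of rules
$$p\ R_1\cdots R_n\leftarrow L_1,\dots,L_m\qquad(m\ge0),$$
where $p$ is a predicate constant and the *parameters* $R_i$ are distinct variables. The other variables of a rule are *local* and are read existentially. Constants in heads abbreviate equalities in bodies.

The types $\iota$ and $o$ have orders 0 and 1, and $\mathit{order}(\rho\to\pi)=\max(\mathit{order}(\rho)+1,\mathit{order}(\pi))$. A program has order $k$ if its constants have order at most $k$ and its variables have order at most $k-1$.

Let $U$ be the Herbrand universe. The two-valued domains are $[\![\iota]\!]=U$, $[\![o]\!]=\{0,1\}$, and the full function spaces. We write the three truth values as pairs $v=(\mathrm{lo}\,v,\mathrm{hi}\,v)$: false is $(0,0)$, undefined is $(0,1)$, and true is $(1,1)$. We identify $b\in\{0,1\}$ with $(b,b)$. Conjunction and disjunction act componentwise, and $\neg v=(1-\mathrm{hi}\,v,\,1-\mathrm{lo}\,v)$. The precision order is
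$$v\preceq w\iff \mathrm{lo}\,v\le\mathrm{lo}\,w\ \text{ and }\ \mathrm{hi}\,w\le\mathrm{hi}\,v.$$

A three-valued predicate maps two-valued arguments to three truth values. The application of $f$ to a three-valued argument $v$ is the $\preceq$-greatest lower bound of the values $f(d)$ for two-valued $d\succeq v$. A three-valued interpretation is thus a pair $(I,J)$ of two-valued ones with $I\le J$.

Taking the disjunction of rule bodies over all two-valued values of the local variables gives the operator $A_P$ on three-valued interpretations and $T_P$ on two-valued ones. We use two facts from Bogaerts et al. (2024, Lemma 6.1 and its proof): evaluation of bodies, and hence $A_P$, is $\preceq$-monotone; and $A_P(K,K)=(T_P(K),T_P(K))$.

The pair $(I,J)$ is a *three-valued stable model* if $I$ is the least fixpoint of $A_P(\cdot,J)_1$ on $[\bot,J]$ and $J$ is the least fixpoint of $A_P(I,\cdot)_2$ on $[I,\top]$. These least fixpoints are also least pre-fixpoints. There is a $\preceq$-least three-valued stable model, the *well-founded model* (Denecker et al. 2004). An interpretation $M$ is a *stable model* if $(M,M)$ is a three-valued stable model.

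## 4 Polarity Stratification

We first separate the structure of a program from its data.

**Definition 4.1.** A *side condition* is a body literal that contains no predicate constant and no parameter of predicate type. The *skeleton* of a program is the set of rules obtained by deleting all side conditions and all arguments of type $\iota$, both from terms and from types. Two programs are *variants* of each other if their skeletons are equal up to renaming of variables.

For example, the rule for `next` has skeleton `next P :- P, edge`, and every fact for `edge` has skeleton `edge`. The stratification of Bogaerts et al. depends only on the skeleton.

Types built from $o$ alone are called *pure*, and $|\pi|$ is the pure type obtained from $\pi$. The rest of this section concerns skeletons.

There are three *signs*, $+$, $-$ and $\pm$. The first two multiply as usual, and any product containing $\pm$ is $\pm$. The sign $\pm$ describes a dependency that passes through an unknown predicate.

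**Definition 4.2.** Let $\pi=\pi_1\to\dots\to\pi_n\to o$ be pure. By induction on types:

- a *query* for $\pi$ is a tuple $q=(q_1,\dots,q_n)$, where $q_i$ is a summary for $\pi_i$;
- an *exit* for $\pi$ is a triple $(i,u,s)$, where $u$ is a query for $\pi_i$ and $s$ is a sign;
- a *summary* for $\pi$ is a monotone map sending each query to a set that consists of exits and possibly the symbol $\checkmark$.

Queries are ordered componentwise, and summaries by pointwise inclusion. The summaries for $\pi$ form a finite lattice, whose top is written $\top$.

Intuitively, $\checkmark\in\sigma(q)$ says that the predicate can be true on arguments described by $q$. An exit $(i,u,s)\in\sigma(q)$ says that its value can depend, with sign $s$, on the value that its $i$-th argument takes on arguments described by $u$. The only query for $o$ is the empty tuple $()$.

Summaries can be applied to each other. The set $(\sigma\cdot\sigma')(q)$ is obtained from $\sigma(\sigma',q)$ by deleting the exits with $i=1$ and lowering the remaining indices by one. An assignment $\gamma$ of summaries to constants and variables therefore gives every term $E$ a summary $[E]$.

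**Definition 4.3.** Given $\gamma$, we define when a term $E$ at query $q$ *consults* a constant or variable $V$ at query $u$ with sign $s$, written $E,q\Rightarrow^s V,u$.

1. If $u\le q$, then $V,q\Rightarrow^+V,u$.
2. If $E_1,([E_2],q)\Rightarrow^sV,u$, then $(E_1E_2),q\Rightarrow^sV,u$.
3. If $(1,v,s')\in[E_1]([E_2],q)$ and $E_2,v\Rightarrow^{s''}V,u$, then $(E_1E_2),q\Rightarrow^{s's''}V,u$.

A rule is *live* if $\checkmark\in[E]()$ for each of its positive literals $E$. A live rule *consults* $(V,u)$ with sign $s$ if it has a literal $E$ with $E,()\Rightarrow^sV,u$, or a literal ${\sim}E$ with $E,()\Rightarrow^{-s}V,u$.

Let $\zeta$ assign summaries to the predicate constants. To examine a rule for $p$ *at* a query $q$, extend $\zeta$ by giving $R_i$ the summary $q_i$ and every local variable the summary $\top$. Let $F(\zeta)(p)(q)$ contain $\checkmark$ if some rule for $p$ is live at $q$, and $(i,u,s)$ if some such rule consults $(R_i,u)$ with sign $s$.

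All these notions are monotone in $\zeta$ and $q$. Hence the sequence $\eta_0=\bot$, $\eta_{t+1}=F(\eta_t)$ reaches the least fixpoint $\eta=\eta_\tau$ of $F$ after finitely many steps.

**Definition 4.4.** A *call* is a pair $(p,q)$ of a predicate constant and a query for its type. The *call graph* has an edge $(p,q)\xrightarrow{s}(r,u)$ whenever, under $\eta$, a rule for $p$ that is live at $q$ consults $(r,u)$ with sign $s$. A program is *polarity-stratified* if there is a map $S$ from calls to natural numbers such that $S(r,u)\le S(p,q)$ for every such edge, with strict inequality unless $s$ is $+$.

Equivalently, every edge that lies on a cycle of the call graph has sign $+$.

## 5 Properties of Polarity-Stratified Programs

A program is stratified in the sense of Bogaerts et al. if its predicate constants can be ranked so that no constant in a body is above the head, and those under a negation or inside an argument are strictly below it.

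**Proposition 5.1.** Every stratified program is polarity-stratified.

Listings 1 and 2 show that the inclusion is strict (see Section 6). Our main result is the following.

**Theorem 5.1.** For every $\mathcal{HOL}$ program $P$, the following are equivalent.

1. $P$ is polarity-stratified.
2. Every variant of $P$ has a two-valued well-founded model.
3. Every variant of $P$ has exactly one stable model.

If (1) fails, a variant violating (3) can be chosen without increasing the order. If moreover $P$ has no local predicate variables, equalities are the only side conditions that this variant needs.

Since $P$ is a variant of itself, the implication from (1) to (2) strengthens Theorem 7.4 of Bogaerts et al. Its proof also applies to infinite universes. The converse shows that the polarity-stratified programs form the largest class that is closed under variants and guarantees a unique stable model.

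Two difficulties arise that are absent at first order. First, three-valued application ranges over all completions of an argument, and a completion need not have the polarities of that argument. We therefore prove sufficiency in an auxiliary four-valued model and then transfer the result. Second, a counterexample program is evaluated on all higher-order arguments, including unintended ones, and these can destroy stable models. So exhibiting a loop through an even number of negations does not suffice to refute (3).

**Theorem 5.2.** Deciding whether a program of order $k$, given with its types, is polarity-stratified is P-complete for $k=1$ and $(k-1)$-EXPTIME-complete for every fixed $k\ge2$.

At order 2 the criterion becomes simple if facts may be added for any predicate. Let $P^+$ be $P$ together with a rule with empty body for each predicate constant. Adding rules can only enlarge the call graph. So if $P^+$ is polarity-stratified, then so is $P$ with any set of facts.

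In a skeleton of order 2, assign sets of signs to occurrences as follows. Start with the sign of the literal, and multiply by an element of $\mathit{pol}(r,i)$ on entering the $i$-th argument of a constant $r$. Here the sets $\mathit{pol}(p,i)\subseteq\{+,-\}$ are the least ones that contain all signs of occurrences of $R_i$ in the bodies of rules for $p$.

**Proposition 5.2.** Let $P$ have order at most 2. Then $P^+$ is polarity-stratified if and only if the predicate constants can be ranked so that every occurrence with sign $+$ is at most as high as the head of its rule, and every occurrence with sign $-$ is strictly lower. This can be tested in polynomial time.

## 6 Additional Examples

### 6.1 Programs in the class

Listing 1 satisfies Proposition 5.2 with the polarities computed in Section 2.

In Listing 2, the only exit occurring in $\eta(\mathtt{next})$ is $(1,(),+)$. Give stratum 1 to the calls $(\mathtt{step},u)$ with $u\not\le\eta(\mathtt{next})$, and stratum 0 to all other calls. No edge enters stratum 1, and all edges within stratum 0 are positive.

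With `neg X :- ~X`, the rule `p :- neg (neg p)` is also accepted, because the two signs multiply within a single edge. In contrast, `p :- ~q` and `q :- ~p` give two negative edges.

### 6.2 Programs outside the class

The negation-free rule `fix F :- F (fix F)` gives a loop of sign $\pm$. It has no stable model, as one sees by taking `F` to be negation.

The Generalized Geography program of Bogaerts et al. is also outside the class. So is their original version of Listing 1, in which tests `subset S A` make `S` occur negatively. Any good behaviour of these programs depends on their data: by Theorem 5.1, their skeletons do not guarantee it.

## 7 Related and Future Work

The closest results are the stratification theorem of Bogaerts et al. (2024) and the first-order structural totality theorems of Papadimitriou and Yannakakis (1997), from whom we take the idea of skeletons and variants. At order 1, the symbol $\checkmark$ performs their removal of useless predicates. Rondogiannis and Symeonidou (2018) study stratification and local stratification under a different higher-order semantics, based on ground instantiation.

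Positive recursion through arguments is familiar from monotone aggregates (Pelov et al. 2007) and from the variance annotations of higher-order fixpoint logic (Viswanathan and Viswanathan 2004). Those annotations are fixed by types, whereas a summary varies with the arguments.

Several of our tools adapt earlier ideas. Summaries are in the tradition of higher-order strictness analysis (Burn et al. 1986) and of intersection types for recursion schemes (Kobayashi and Ong 2009). Appendix A uses a four-valued version of the precision-monotone domains of Charalambidis et al. (2018), and logical relations of varying arity (Jung and Tiuryn 1993). In Appendix B, passing summaries as data resembles reflection for recursion schemes (Broadbent et al. 2010), and the final argument is a relative of the tightness theorem of Fages (1994). The counters of Appendix C follow Jones (2001) and Charalambidis et al. (2019).

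Theorem 5.1 does not carry over to the equilibrium semantics of Charalambidis et al. (2026a), where recursion through two applications of `neg` can create several models. The exact class for that semantics remains to be found. We also leave open which higher-order skeletons guarantee merely the existence of a stable model.

## Appendix A. Proofs of Section 5: Sufficiency

In Theorem 5.1, the implication from (2) to (3) is Theorem 7.3 of Bogaerts et al.: a two-valued well-founded model is the unique stable model. This appendix proves that (1) implies (2). Since (1) depends only on the skeleton, it suffices to treat $P$ itself.

### A.1 A four-valued model

Let $D_o=\{0,1\}^2$, with the order and connectives of Section 3. Let $D_\iota=U$ with the discrete order, and let $D_{\rho\to\pi}$ consist of the $\preceq$-monotone functions, ordered pointwise. Each $D_\pi$ is a complete lattice, with join $\bigsqcup$. Embed two-valued objects by putting $\hat d=d$ for individuals and
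$$\hat d(\bar y)=\bigsqcup\{d(\bar e)\mid \hat e_i\preceq y_i\text{ for all }i\}$$
for predicates. Note that $\hat d(\hat e)\succeq\widehat{d(e)}$.

A *four-valued interpretation* $X$ assigns an element of $D_\pi$ to each constant of type $\pi$. We write $X=(L,H)$ for its lower and upper bits. These are arbitrary monotone and antitone Boolean functions of the arguments, respectively, and we compare them pointwise by $\le$.

Define $G(X)(p)(\bar y)$ as the disjunction of the bodies of the rules for $p$. Here application is ordinary function application, and local variables range over the elements $\hat d$. The operator $G$ is $\preceq$-monotone, and hence so is
$$\mathit{St}(L,H)=\big(\operatorname{lfp}\ \mathrm{lo}\,G(\cdot,H),\ \operatorname{lfp}\ \mathrm{hi}\,G(L,\cdot)\big).$$
Both least fixpoints are obtained by iteration from the constant 0. Let $W$ be the $\preceq$-least fixpoint of $\mathit{St}$. Then $G(W)=W$.

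We use two relations, both of which are equality at type $\iota$.

- *Compatibility.* At type $o$, put $x\mathrel\# y$ if $\mathrm{lo}\,x\le\mathrm{hi}\,y$ and $\mathrm{lo}\,y\le\mathrm{hi}\,x$. Functions are compatible if they send compatible arguments to compatible results.
- *Approximation.* For $x\in D_\pi$ and a three-valued $v$, put $x\lhd v$ if $x(\bar y)\preceq v(\bar e)$ whenever the $e_i$ are two-valued and $y_i\lhd e_i$ for all $i$.

Compatibility is symmetric. In each argument it is downward closed and closed under joins. For a two-valued truth value $b$, the relation $x\mathrel\# b$ means $x\preceq b$.

**Lemma A.1.** For two-valued $d$ and $e$, we have $\hat d\mathrel\#\hat e$ iff $d=e$, and $x\mathrel\#\hat d$ iff $x\lhd d$.

*Proof.* We use induction on types. If $\bar y\mathrel\#\bar y'$, with $\hat a_i\preceq y_i$ and $\hat b_i\preceq y'_i$ for all $i$, then $\bar a=\bar b$. Taking joins gives $\hat d\mathrel\#\hat d$. Conversely, applying $\hat d\mathrel\#\hat e$ to embedded arguments gives $d=e$.

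Suppose $x\mathrel\#\hat d$ and $\bar y\lhd\bar a$. Then $x(\bar y)$ is compatible with $\hat d(\hat a_1,\dots,\hat a_n)\succeq d(\bar a)$, so $x(\bar y)\preceq d(\bar a)$.

Suppose $x\lhd d$ and $\bar y\mathrel\#\bar y'$. Every $\bar a$ contributing to $\hat d(\bar y')$ satisfies $\bar y\lhd\bar a$, so $x(\bar y)\mathrel\# d(\bar a)$. Taking the join gives $x(\bar y)\mathrel\#\hat d(\bar y')$. ∎

**Lemma A.2.** $W\mathrel\# W$.

*Proof.* Application and the connectives preserve compatibility. By Lemma A.1, so does $G$.

Write $L\sqsubset H$ if $L(p)(\bar y)\le H(p)(\bar y')$ whenever $\bar y\mathrel\#\bar y'$. Then $(L_1,H_1)\mathrel\#(L_2,H_2)$ means $L_1\sqsubset H_2$ and $L_2\sqsubset H_1$.

Suppose $L\sqsubset H$. Let $\mathit{St}(L,H)=(L',H')$, and let $L_\alpha$ be the iterates leading to $L'$. If $L_\alpha\sqsubset H'$, then $(L_\alpha,H)\mathrel\#(L,H')$, and applying $G$ gives $L_{\alpha+1}\sqsubset H'$. Zero and limit stages are immediate, so $L'\sqsubset H'$.

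Thus $\mathit{St}$ preserves self-compatibility. This property also holds at the bottom element and passes to joins of chains. ∎

For $X=(L,H)$, define $X^\circ=(L^\circ,H^\circ)$ on two-valued arguments by
$$X^\circ(p)(\bar d)=\bigsqcup\{X(p)(\bar y)\mid\bar y\lhd\bar d\}.$$
Here $L^\circ$ depends only on $L$, and $H^\circ$ only on $H$. The map $X\mapsto X^\circ$ preserves joins. For a three-valued interpretation $\mathcal I$, the inequality $X^\circ\preceq\mathcal I$ says that $X(p)\lhd\mathcal I(p)$ for all $p$.

**Lemma A.3.**

(a) If $X^\circ\preceq\mathcal I$, then $G(X)^\circ\preceq A_P(\mathcal I)$.

(b) If $I\le J\le H^\circ$ and $A_P(I,J)_1\le I$, then $L'=\operatorname{lfp}\mathrm{lo}\,G(\cdot,H)$ satisfies $L'^\circ\le I$.

*Proof.* (a) Suppose $x_1\lhd v_1$ and $x_2\lhd v_2$. For every two-valued $d\succeq v_2$ we have $x_2\lhd d$, and hence $x_1(x_2)\lhd v_1(d)$. So $x_1(x_2)$ approximates the greatest lower bound of these values, which is the three-valued application of $v_1$ to $v_2$. The claim follows by induction on terms, using $\hat d\lhd d$ for local variables and the monotonicity of the connectives.

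(b) If an iterate satisfies $L_\alpha^\circ\le I$, then $(L_\alpha,H)^\circ\preceq(I,J)$, and (a) gives $L_{\alpha+1}^\circ\le I$. Zero and limit stages are immediate. ∎

**Lemma A.4.** Suppose that $\mathrm{hi}\,w\le\mathrm{lo}\,w$ for every value $w=W(p)(\hat d_1,\dots,\hat d_n)$. Then the well-founded model of $P$ is two-valued.

*Proof.* By Lemmas A.1 and A.2, each such $w$ is two-valued. Call it $M(p)(\bar d)$. The same lemmas give $W(p)(\bar y)\preceq M(p)(\bar d)$ whenever $\bar y\lhd\bar d$. Hence $W^\circ=(M,M)$.

Let $(I,J)$ be the well-founded model. We show that $X^\circ\preceq(I,J)$ for every iterate $X$ of $\mathit{St}$. This gives $(M,M)\preceq(I,J)$, and so $I=J=M$.

Only successor stages need proof. Let $X=(L,H)$ satisfy the claim, and let $\mathit{St}(X)=(L',H')$. Lemma A.3(b) gives $L'^\circ\le I$. Since $(L,H')\preceq W$, we have $L^\circ\le M\le H'^\circ$. So $(L^\circ,H'^\circ)$ is a three-valued interpretation, and Lemma A.3(a) gives
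$$A_P(L^\circ,H'^\circ)_2\le H'^\circ.$$

Put $K=I\wedge H'^\circ$, so that $L^\circ\le K\le H'^\circ$. By monotonicity,
$$A_P(K,J)_1\le A_P(I,J)_1=I\quad\text{and}\quad A_P(K,J)_1\le T_P(K)\le A_P(L^\circ,H'^\circ)_2\le H'^\circ.$$
Thus $K$ is a pre-fixpoint of $A_P(\cdot,J)_1$, so $I\le K\le H'^\circ$. Finally, $A_P(I,H'^\circ)_2\le A_P(L^\circ,H'^\circ)_2\le H'^\circ$, so $J\le H'^\circ$. ∎

### A.2 What summaries guarantee

We next relate the four-valued model to the call graph. The relation has a parameter, the *side* of an argument list. In this appendix all sides are 0 and can be ignored. In Appendix B we use a *two-sided* version. There, the predicate types considered all end in $\iota\to o$, each individual has side $1$ or $-1$, and a full argument list has the side of its last entry. The side of a literal is then that of its last argument.

A *family* over a finite nonempty set $B$ is a tuple $x=(x_a)_{a\in B}$ of elements of some $D_\pi$. A *colour* over $B$ is a triple $z=(a,b,c)$, where $a,b\in B$ and $c$ is a side. Signs send colours to sets of colours:
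$$+z=\{z\},\qquad -z=\{(b,a,-c)\},\qquad \pm z=\text{all colours over }B.$$
If $z'\in s'z$ and $z''\in s''z'$, then $z''\in(s's'')z$. A map $h$ between index sets acts on the first two entries of a colour, and $z'\in sz$ implies $h(z')\in s\,h(z)$.

**Definition A.1.** Let $x$ be a family in $D_\pi$ over $B$, let $\sigma$ be a summary for $|\pi|$, and let $\Delta$ be a set of pairs of a query and a colour. We define $x:(\sigma,\Delta)$ by induction on $\pi$.

An *argument list* $\bar y$ over $C$ gives each individual argument one value in $U$, and gives the $i$-th predicate argument a family $y_i:(q_i,\Delta_i)$ over $C$. Its query is $q=(q_i)_i$.

We require the following for every $h:C\to B$ and every such list, where $c$ is the side of the list and $w_a=x_{h(a)}(\bar y_a)$.

- **(D1)** If $\mathrm{hi}\,w_a=1$ for some $a$, then $\checkmark\in\sigma(q)$.
- **(D2)** Call $z=(a,b,c)$ a *discrepancy* if $\mathrm{hi}\,w_a=1$ and $\mathrm{lo}\,w_b=0$. Every discrepancy either satisfies $(q,h(z))\in\Delta$ or is *explained by an exit*: there are $(i,u,s)\in\sigma(q)$ and $z'\in sz$ with $(u,z')\in\Delta_i$.

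A family of interpretations has *defect* $\Delta=(\Delta_p)_p$ if the family it assigns to each constant $p$ satisfies $(\eta(p),\Delta_p)$. We regard a defect as a set of pairs of a call and a colour, and a single interpretation as a one-element family.

The definition is closed under *reindexing*: if $x:(\sigma,\Delta)$, then $x\circ g:(\sigma,g^{-1}\Delta)$. In particular, we can *duplicate* an index $a$ of an argument list by adding an index $a'$ with the same entries. If an exit explains $(a',b,c)$ for the enlarged list, then mapping $a'$ back to $a$ shows that it explains $(a,b,c)$ for the original list.

**Lemma A.5.** (a) Every $\hat d$ of predicate type satisfies $(\top,\emptyset)$. (b) If $x:(\sigma,\emptyset)$, then some two-valued $e$ satisfies $\hat e\preceq x_a$ for all $a$.

*Proof.* We use simultaneous induction on types.

(a) Condition (D1) is trivial. If some $\Delta_i$ contains a pair $(u,z')$, then the exit $(i,u,\pm)$ explains every discrepancy. Otherwise, (b) gives a tuple $\bar e$ whose embedding lies below every $\bar y_a$. All $w_a$ are then above the truth value $d(\bar e)$, so there is no discrepancy.

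(b) Apply $x$ to the embedding of a two-valued tuple $\bar d$. By (a) and (D2), there is no discrepancy. So either all upper bits of the results are 0, or all lower bits are 1. Let $e(\bar d)$ be false in the first case and true otherwise. All results are above $e(\bar d)$, and the monotonicity of $x_a$ gives $\hat e\preceq x_a$. ∎

**Lemma A.6.** Consider a rule for $p$ in a variant of $P$, and an index set $B$. Give each constant $r$ a family satisfying $(\eta(r),\Delta_r)$. Give the parameters an argument list with query $q$ and side $c$. Give each local variable a value $\hat d$ independent of the index. Assume that, apart from side conditions, positive literals have side $c$ and negative literals have side $-c$. Let $w_a$ be the value of the body at index $a$.

If $\mathrm{hi}\,w_a=1$, then $\checkmark\in\eta(p)(q)$. If also $\mathrm{lo}\,w_b=0$, then either $z=(a,b,c)$ is explained by an exit of $\eta(p)(q)$, or there are an edge $(p,q)\xrightarrow{s}(r,u)$ and a colour $z'\in sz$ with $(u,z')\in\Delta_r$.

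*Proof.* Applying a family to an individual preserves its pair $(\sigma,\Delta)$. In the two-sided version we exclude the last argument here and supply it when using (D1) and (D2).

Suppose $x:(\sigma,\Delta)$ and $y:(\sigma',\Delta')$. Prepending $y\circ h$ to an argument list shows that $x(y):(\sigma\cdot\sigma',\Delta'')$. Here $\Delta''$ consists of the pairs $(v,z)$ such that either $((\sigma',v),z)\in\Delta$, or $(u,z')\in\Delta'$ for some $(1,u,s)\in\sigma(\sigma',v)$ and $z'\in sz$.

These alternatives match clauses 2 and 3 of Definition 4.3. By induction, a term with skeleton $E$ therefore satisfies $([E],\Delta_E)$, where
$$\Delta_E=\{(v,z)\mid E,v\Rightarrow^sV,u\ \text{ and }\ (u,z')\in\Delta_V\text{ for some }V,u,s\text{ and }z'\in sz\}.$$
For a local variable $V$ we take $\Delta_V=\emptyset$, by Lemma A.5.

If $\mathrm{hi}\,w_a=1$, every literal has upper bit 1 at $a$. By (D1) the rule is live at $q$, so $\checkmark\in\eta(p)(q)$.

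If also $\mathrm{lo}\,w_b=0$, some literal has upper bit 1 at $a$ and lower bit 0 at $b$. This literal is not a side condition, because the value of a side condition is independent of the index and lies above a two-valued truth value. If it is positive, its atom has discrepancy $z$. If it is negative, its atom has discrepancy $(b,a,-c)$.

An atom has no exits, so this discrepancy belongs to $\Delta_E$. Thus the rule consults some $(V,u)$ with a sign $s$ such that $(u,z')\in\Delta_V$ for some $z'\in sz$. If $V$ is a parameter, we obtain an exit, since $F(\eta)=\eta$. Otherwise $V$ is a constant, and we obtain an edge. ∎

**Proof of Theorem 5.1, (1) implies (2).** Let $S$ be a polarity stratification, and let $\Theta_n$ be the set of calls of stratum at least $n$. A one-element family has only one colour, so its defect is just a set of calls. We show that $W$ has defect $\Theta_n$ for every $n$.

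Write $W=(L,H)$. Let $H_\alpha$ be the iterates of $\mathrm{hi}\,G(L,\cdot)$, which converge to $H$, and put $X_\alpha=(L,H_\alpha)$.

For $n=0$, condition (D2) is trivial. Condition (D1) holds for every $X_\alpha$ by induction on $\alpha$, using the first assertion of Lemma A.6 at successor stages.

Suppose that $W$ has defect $\Theta_n$. Consider the family $(X_\alpha,W)$, indexed by $\{1,2\}$. We claim that it has the defect $\Delta$ consisting of all colours at strata above $n$, and all colours except $(1,2,0)$ at stratum $n$.

Since $H_\alpha\le H$, condition (D1) is inherited from $W$, and every discrepancy of this family is a discrepancy of $W$. So we need only explain by an exit each discrepancy $z=(a,b,0)$ that occurs at a call $(p,q)$ of stratum $n$ and has $h(z)=(1,2,0)$. Such a discrepancy means
$$H_\alpha(p)(\bar y_a)=1\quad\text{and}\quad L(p)(\bar y_b)=0.$$
We use induction on $\alpha$. There is no such discrepancy at stage 0, and one at a limit stage already occurs earlier.

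At stage $\alpha+1$, some rule instance has upper bit 1 under $X_\alpha$ and $\bar y_a$. Since $G(W)=W$, the same instance has lower bit 0 under $W$ and $\bar y_b$. Apply Lemma A.6 to $(X_\alpha,W)\circ h$. An edge supplied by that lemma would end at stratum at least $n$. It would therefore have sign $+$, end at stratum $n$, and preserve the colour $(1,2,0)$. This is excluded by $\Delta$. So an exit explains $z$, and the claim follows.

For large $\alpha$, the claim says that $(W,W)$ has defect $\Delta$. Now take any discrepancy $(a,b,0)$ of $W$ at stratum $n$. Duplicate $a$ as $a'$, and let $h$ send $a'$ to 1 and every other index to 2. The claim explains $(a',b,0)$, and hence $(a,b,0)$, by an exit. Thus $W$ has defect $\Theta_{n+1}$.

There are finitely many calls, so $W$ has empty defect. By Lemma A.5(a), it has no discrepancy on embedded arguments. Lemma A.4 completes the proof. ∎

## Appendix B. Proofs of Section 5: Necessity

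We prove that (3) implies (1). Given a cycle with an edge that is not positive, we build a variant whose individual arguments steer evaluation along that cycle.

### B.1 Realizing summaries

There are four maps $\varphi:\{1,-1\}\to\{1,-1\}$. Give the identity sign $+$, the swap sign $-$, and the two constant maps sign $\pm$. The sign of a composite is the product of the signs. For a truth value $v$, let $1\cdot v=v$ and $(-1)\cdot v=\neg v$.

A *tag* for a pure type $\pi$ is a summary for $\pi$, optionally accompanied by a *mark* $(u,\varphi)$, where $u$ is a query for $\pi$. The universe $U$ consists of:

- the tags for all types occurring in the skeleton, including their component types;
- six *modes* $(\mathsf{on},m)$, $(\mathsf{off},m)$ and $(\mathsf{path},m)$, for $m\in\{1,-1\}$;
- two digits.

A mode has side $m$, and all other individuals have side 1. Translate pure types by
$$o^\dagger=\iota\to o,\qquad(\pi_1\to\pi_2)^\dagger=\iota\to\pi_1^\dagger\to\pi_2^\dagger.$$
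Each predicate argument will be preceded by a tag, and the final argument will be a mode. The translation preserves order. For $f\in[\![o^\dagger]\!]$, put $\langle f\rangle(m)=m\cdot f(\mathsf{path},m)$.

**Definition B.1.** Let $\pi=\pi_1\to\dots\to\pi_n\to o$. A *probe* for $\pi$ is a list $\xi=(t_1,e_1,\dots,t_n,e_n)$, where $t_i$ is a tag for $\pi_i$ and $e_i\in[\![\pi_i^\dagger]\!]$ realizes the summary in $t_i$. Its query is the tuple of these summaries. It is *above* $u$ if its query is at least $u$.

An object $d\in[\![\pi^\dagger]\!]$ *realizes* $\sigma$ if the following hold for every probe $\xi$, with query $q$.

- **(R1)** $d\,\xi\,(\mathsf{off},m)$ is false for both $m$.
- **(R2)** If $\checkmark\in\sigma(q)$, then $d\,\xi\,(\mathsf{on},m)$ is true for both $m$.
- **(R3)** Suppose the last marked tag of $\xi$ is $t_i$, with mark $(u,\varphi)$, and $(i,u,\operatorname{sign}\varphi)\in\sigma(q)$. Then $\langle d\,\xi\rangle=\langle e_i\,\xi'\rangle\circ\varphi$ for some unmarked probe $\xi'$ above $u$.

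An object realizing $\sigma$ also realizes every smaller summary. If $d$ realizes $\sigma$, $e$ realizes $\sigma'$, and $t$ is any tag with summary $\sigma'$, then $d\,t\,e$ realizes $\sigma\cdot\sigma'$. Indeed, prepending $(t,e)$ to a marked probe does not change its last mark.

Every type has an object $\omega$ realizing $\top$, defined by induction on types. Use (R1)–(R3) as its definition, taking for $\xi'$ the probe made of unmarked tags $\top$ and objects $\omega$, and make it false elsewhere.

Fix an assignment $\gamma$ of summaries. A *decoration* of a skeleton term replaces every application $E_1E_2$ by $E_1\,t\,E_2$, where $t$ is a tag with summary $[E_2]$. Call a two-valued valuation *suitable* if each symbol $V$ realizes $\gamma(V)$. Under a suitable valuation, every decoration of $E$ realizes $[E]$.

**Lemma B.1.** Suppose $E,q\Rightarrow^sV,u$, and let $\varphi$ have sign $s$. There is a decoration $E'$ of $E$ with the following property. For every suitable valuation and every unmarked probe $\xi$ above $q$, some unmarked probe $\xi'$ above $u$ satisfies
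$$\langle E'\xi\rangle=\langle V\xi'\rangle\circ\varphi.$$

*Proof.* We follow the clauses of Definition 4.3. In clause 1, take $\xi'=\xi$. In clause 2, leave the outer tag unmarked, decorate $E_2$ arbitrarily, and apply the induction hypothesis to $E_1$ and the extended probe.

In clause 3, write $\varphi=\varphi''\circ\varphi'$, where $\varphi'$ has sign $s'$ and $\varphi''$ has sign $s''$. If $s''=\pm$, take $\varphi''=\varphi$ and any $\varphi'$ of sign $s'$. Otherwise $\varphi''$ is determined by its sign, and we take $\varphi'=\varphi''\circ\varphi$.

Mark the outer tag with $(v,\varphi')$. Decorate $E_1$ arbitrarily, and decorate $E_2$ by the induction hypothesis for $\varphi''$. By (R3) for $E_1'$, some unmarked probe $\xi''$ above $v$ satisfies
$$\langle E'\xi\rangle=\langle E_2'\xi''\rangle\circ\varphi'=\langle V\xi'\rangle\circ\varphi''\circ\varphi'.\qquad∎$$

Side conditions can force local predicate variables to equal $\omega$. Take a fresh local variable $Z_d$ for every object $d$ of the finitely many predicate argument types involved, and let $Z_d=d$ for individuals. For every such predicate $d$ and every tuple $\bar e$, add $Z_d\,Z_{e_1}\cdots Z_{e_n}$ or its negation, according to the value of $d(\bar e)$. By induction on types, these literals hold exactly when every $Z_d$ has value $d$. The analogous literals for the table of $\omega$ then fix each original local variable. We include these side conditions in all bodies below. None is needed if the skeleton has no local variables.

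For a live rule, let $\mathsf B(m)$ be a decorated body in which positive literals receive the mode $(\mathsf{on},m)$ and negative literals receive $(\mathsf{off},-m)$. By (R1) and (R2), it is true under every suitable valuation that satisfies the side conditions.

Suppose the rule also consults $(V,u)$ with the sign of $\varphi$. Obtain $\mathsf B^\varphi(m)$ from $\mathsf B(m)$ by changing the literal responsible:

- a positive literal becomes $E'(\mathsf{path},m)$, decorated by Lemma B.1 for $\varphi$;
- a negative literal becomes ${\sim}E'(\mathsf{path},-m)$, decorated for the map $m\mapsto\varphi(-m)$.

For every suitable valuation satisfying the side conditions, there is then one unmarked probe $\xi'$ above $u$ such that, for both $m$,
$$m\cdot\mathsf B^\varphi(m)=\langle V\xi'\rangle(\varphi(m)).\tag{B.1}$$

### B.2 The variant

Give each constant $p:\pi$ of the skeleton $\kappa$ leading individual arguments, followed by the type $\pi^\dagger$. Each tuple of $\kappa$ individuals names a *copy* of $p$, which we treat as a symbol of type $\pi^\dagger$. By increasing $\kappa$ we obtain as many copies as we need without changing $U$.

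We use copies called *levels* $0,\dots,\tau$ and copies called *layers* $j\in\mathbb Z/N$, for a number $N$ chosen below. Level 0 and the unused copies are false everywhere.

The *basic rules* for $p$ at level $t+1$ have bodies over level $t$. For each list of tags with query $q$, examine the skeleton rules at $q$ under $\eta_t$ and proceed as follows.

- If $\checkmark\in\eta_{t+1}(p)(q)$, choose a live rule. For both $m$, add a rule whose head has these tags and mode $(\mathsf{on},m)$, and whose body is $\mathsf B(m)$.
- Suppose the last mark is $(u,\varphi)$, at position $i$, and $(i,u,\operatorname{sign}\varphi)\in\eta_{t+1}(p)(q)$. Choose a live rule witnessing this exit. For both $m$, add a rule whose head has these tags and mode $(\mathsf{path},m)$, and whose body is $\mathsf B^\varphi(m)$.

Every layer receives the basic rules that level $\tau+1$ would have.

The levels are not recursive, so their values are the same in every fixpoint. By induction on $t$ and (B.1), level $t$ realizes $\eta_t$. Likewise, the values given to a layer by its basic rules realize $F(\eta)=\eta$. Definition B.1 does not constrain an object on unmarked probes in a path mode. So these values still realize $\eta$ after any change to such atoms.

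Now take a closed walk
$$(p_0,q_0)\xrightarrow{s_0}(p_1,q_1)\xrightarrow{s_1}\cdots\xrightarrow{s_{\ell-1}}(p_0,q_0)$$
with an even number of edges of sign $-$, and extend its indices periodically. Put $c_0=1$. Let $c_{j+1}=-c_j$ if $s_j$ is $-$, and $c_{j+1}=c_j$ otherwise. Let $\varphi_j$ be the map of sign $s_j$ with $\varphi_j(c_j)=c_{j+1}$. The number $N$ will be a multiple of $\ell$.

For every unmarked list of tags with query at least $q_j$, add a *chain rule* for $p_j$ in layer $j$. Its head has these tags and mode $(\mathsf{path},c_j)$. Its body is $\mathsf B^{\varphi_j}(c_j)$, built at $q_j$ under $\eta$ from a rule witnessing the $j$-th edge, with all constants taken from layer $j+1$.

Atoms matching these heads are *chain atoms*. No basic rule applies to them. A chain atom is *good* if its tags and predicate arguments form a probe. Every layer has good atoms, because the objects $\omega$ realize every summary.

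Suppose that layer $j+1$ realizes $\eta$. By (B.1), the chain rule of any good atom of layer $j$ has body value
$$(c_jc_{j+1})\cdot v,\quad\text{where $v$ is the value of some good atom of layer $j+1$.}\tag{B.2}$$

Finally, add a translation of each skeleton rule with a false equality in its body, and mention every element of $U$ in equalities in these bodies. These rules have no effect, and we ignore them from now on. They ensure that the resulting program $Q$ has universe $U$ and is a variant of $P$. Its order is at most that of $P$.

### B.3 Counting stable models

**Proof of Theorem 5.1, (3) implies (1).** Suppose that $P$ is not polarity-stratified. There are two cases.

**Case 1: some closed walk has an edge of sign $\pm$ and no edge of sign $-$.** We construct a variant with no stable model.

Use this walk, arranged so that $s_0=\pm$, and take $N=\ell$. All $c_j$ equal 1, and $\varphi_0$ is constantly 1. For each chain rule of layer 0, add a second rule with the same head and body $\mathsf B^{\varphi_0}(-1)$. The skeleton is unchanged. By (B.1), the two bodies for a good atom of layer 0 have values $v$ and $\neg v$, where $v$ is the value of one good atom of the next layer.

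Suppose $M$ is a stable model. It is a fixpoint of $T_Q$, so every layer realizes $\eta$. Hence all good atoms of layer 0 are true. By (B.2), so are those of layers $N-1,N-2,\dots,1$.

Let $M^-<M$ be obtained by making all good atoms false. Its layers still realize $\eta$. Consider a rule instance whose head is a good atom and whose side conditions hold. If it is an original chain rule, its body is false in $M^-$. If it is an added rule, its body is false in $M$. In neither case is its body true in $(M^-,M)$.

On all other atoms, $A_Q(M^-,M)_1\le T_Q(M)=M$. Thus $M^-$ is a pre-fixpoint of $A_Q(\cdot,M)_1$, which contradicts the stability of $M$.

**Case 2: there is no such walk.** We construct a variant with at least two stable models.

Some closed walk now contains an edge of sign $-$. Traverse it twice and arrange that $s_0=-$, so that $c_1=-c_0$. Use the construction of Section B.2 without additional rules. In every rule, apart from side conditions, positive literals have the side of the head and negative literals have the opposite side. So the two-sided version of Lemma A.6 applies, with each copy of $p$ given the summary $\eta(p)$.

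*Step 1: two fixpoints.* Give the levels their unique fixpoint values, both for $G$ and for $T_Q$. A *state* is a pair $(Y,K)$ consisting of a four-valued and a two-valued interpretation of one layer. Applying $G$ and $T_Q$ turns a state for layer $j+1$ into a state for layer $j$. This map depends only on $j$ modulo $\ell$. The set of states is finite and is independent of $N$ and $\kappa$.

Let $a\in\{0,1\}$. Start at position $a$ with the state produced by the basic rules alone, and compute states at positions $a-1,a-2,\dots$. By induction, the state $(Y,K)$ at position $j$ has these properties:

- $K$ realizes $\eta$, and its good atoms have value $(c_ac_j)\cdot\mathit{false}$, by (B.2);
- $Y\lhd K$, by Lemma A.3(a);
- $Y$ has empty defect, by Lemma A.6.

The last two properties hold first for the levels, by the same lemmas.

Both sequences are eventually periodic. Choose a common period $N$ divisible by $\ell$, and then choose $\kappa$ large enough. The periodic part of each sequence defines a fixpoint $X=(L,H)$ of $G$ with empty defect, and a fixpoint $M$ of $T_Q$ with $X^\circ\preceq(M,M)$. The two resulting interpretations $M$ differ on the good atoms of layer 0. It remains to show that each is stable.

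*Step 2: excluding unfounded atoms.* Put $L'=\operatorname{lfp}\mathrm{lo}\,G(\cdot,H)\le L$ and $X'=(L',H)$. By induction over the levels, $L'$ and $L$ agree except possibly at argument lists matching the heads of chain rules. We show that $X'$ has empty defect. Condition (D1) is inherited from $X$, so only (D2) needs proof.

For a set $\Theta$ of calls, say that layer $j$ is *bounded by* $\Theta$ if, in $X'$, it has the defect consisting of the calls in $\Theta$ at side $c_j$. Every layer is bounded by the set of all calls, because $L'$ and $L$ agree on it at side $-c_j$.

Suppose that layer $j+1$ is bounded by $\Theta$. Let $\Theta'$ consist of the calls that have an edge of sign $\pm$ into $\Theta$, together with those that have an edge of sign $+$ into $\Theta$ when $c_j=c_{j+1}$. We claim that layer $j$ is bounded by $\Theta'$.

First consider the family $(X,X')$ on layer $j+1$, indexed by $\{1,2\}$. Its members have the same upper bits. So a discrepancy $(a,b,c)$ is a discrepancy of $X$ if $h(b)=1$, and of $X'$ if $h(b)=2$. This family therefore has defect
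$$\Theta\times\{(1,2,c_{j+1}),\ (2,2,c_{j+1})\}.\tag{B.3}$$

Now take a discrepancy $(a,b,c)$ of $X'$ in layer $j$, at a call $(p,q)$. If it is also a discrepancy of $X$, an exit explains it. Otherwise the arguments match the head of a chain rule, and $c=c_j$. Since $H=\mathrm{hi}\,G(X)$ and $L'=\mathrm{lo}\,G(X')$, some instance of that rule has upper bit 1 under $X$ and $\bar y_a$, and lower bit 0 under $X'$ and $\bar y_b$.

Duplicate $a$ as $a'$. Use $X$ at $a'$ and $X'$ at every other index, and apply Lemma A.6. Either an exit explains the discrepancy, or an edge from $(p,q)$ sends the colour $(1,2,c_j)$ into (B.3). An edge of sign $-$ cannot do this, since it gives $(2,1,-c_j)$. An edge of sign $+$ can do it only if $c_j=c_{j+1}$. In the edge case we thus have $(p,q)\in\Theta'$, which proves the claim.

Apply the claim $n\ell$ times, starting from the set of all calls. Since $c_j\ne c_{j+1}$ at least once in every $\ell$ steps, each layer is bounded by the set of calls that start a walk with no edge of sign $-$ and at least $n$ edges of sign $\pm$. For large $n$, such a walk would repeat an edge of sign $\pm$ and so contain a closed walk as in Case 1. The set is therefore empty, and $X'$ has empty defect.

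*Step 3: stability.* By Lemma A.5(a), $H\le L'$ on embedded arguments. Since $M\le H^\circ$, it follows that $M\le L'^\circ$.

Let $I$ be the least fixpoint of $A_Q(\cdot,M)_1$ on $[\bot,M]$. It exists because $T_Q(M)=M$. Lemma A.3(b) gives $L'^\circ\le I$, so $I=M$. Also, $M$ is a fixpoint of $A_Q(M,\cdot)_2$ and is the least element of $[M,\top]$. Hence $M$ is stable, and $Q$ has at least two stable models. ∎

## Appendix C. Remaining Proofs of Section 5

**Proof of Proposition 5.1.** Give each call the rank of its predicate constant. An edge from a call of $p$ to a call of $r$ comes from an occurrence of $r$ in a rule for $p$. If its sign is not $+$, then either the literal is negative or clause 3 of Definition 4.3 was used. In the latter case the occurrence lies inside an argument. In both cases $r$ is ranked strictly below $p$. ∎

**Proof of Proposition 5.2.** All variables and arguments in the skeleton have type $o$. In $P^+$, every set $\eta(p)(q)$ contains $\checkmark$. So at the top query every rule is live and every argument has summary $\top$. The least-fixpoint equations for exits at top queries are then exactly those defining $\mathit{pol}$. Hence the edges between top calls are exactly the signed occurrences.

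By monotonicity, every edge $(p,q)\xrightarrow{s}(r,u)$ gives an edge $(p,\top)\xrightarrow{s}(r,\top)$. It therefore suffices to examine cycles of top calls. Computing $\mathit{pol}$ and examining these cycles take polynomial time. ∎

**Proof of Theorem 5.2.** Put $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$.

*Upper bound.* Let $n$ be the input size. By induction on $j$, a pure type of order $j$ has at most $\exp_{j-1}(n^{O(1)})$ queries and exits, and at most $\exp_j(n^{O(1)})$ summaries. So $\eta$ is a table of size $\exp_{k-1}(n^{O(1)})$. Each application of $F$ can be computed within a bound of the same form, by tabulating summaries and Definition 4.3 for all subterms. Each non-final iteration adds an entry. Building the graph and examining its cycles also fit within this bound.

*Lower bound.* Call a program *simple* if it is stratified, uses only pure types, and has neither negation nor local variables. We first reduce the following problem to ours: given a simple program $P$ and a constant $g:o$, is $g$ false in the stable model $K$ of $P$?

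Add the rule $f\leftarrow g,{\sim}f$, with $f$ fresh. A stable model of the extended program restricts to a stable model of $P$, because no rule of $P$ mentions $f$. If $g$ is true in $K$, the extended program therefore has no stable model, and it is not polarity-stratified.

Suppose $g$ is false in $K$. Define $\sigma\sqsubseteq d$ by induction on types to mean that $\checkmark\in\sigma(q)$ implies $d(\bar e)=1$ whenever $q_i\sqsubseteq e_i$ for all $i$. Application preserves this relation. Since $K$ is a model, induction on $t$ gives $\eta_t(p)\sqsubseteq K(p)$ for every constant $p$ of $P$. Thus $\checkmark\notin\eta(g)()$, and the added rule is not live. By Proposition 5.1, the extended program is polarity-stratified.

The complexity classes concerned are closed under complement, so it remains to show that evaluating simple programs of order $k$ is hard for them. For $k=1$, this is derivability from propositional Horn clauses, which is P-complete. Let $k\ge2$.

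We build counters with operations `zero`, `succ`, `eq` and `neq`. An $n$-bit number is represented by $2n$ truth values, namely its bits and their complements. In this representation, the operations modulo $2^n$ have polynomial-size monotone circuits. Each gate becomes a predicate with the circuit inputs as parameters.

Given a counter modulo $N$, represent a number modulo $2^N$ by a pair `F = (F_0,F_1)` of predicates on old numbers. Here `F_b X` says that the bit at position `X` is $b$, and position $N-1$ is least significant. Tuples are passed componentwise. Abbreviate `succ X` by `X'`, `eq X' zero` by `last X`, and `neq X' zero` by `more X`. The new operations are defined as follows, for $a,b\in\{0,1\}$.

```
newzero_0 X.                            % newzero_1 has no rules
carry_1 F X           :- last X.
carry_1 F X           :- more X, F_1 X', carry_1 F X'.
carry_0 F X           :- more X, F_0 X'.
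carry_0 F X           :- more X, carry_0 F X'.
newsucc_(a xor b) F X :- F_a X, carry_b F X.
same F G X            :- F_a X, G_a X, last X.
same F G X            :- F_a X, G_a X, more X, same F G X'.
diff F G X            :- F_a X, G_(1-a) X.
diff F G X            :- more X, diff F G X'.
neweq F G             :- same F G zero.
newneq F G            :- diff F G zero.
```

Downward induction on the position shows that these operations are correct on all tuples representing numbers. After $k-2$ such steps, we have a counter modulo $N=\exp_{k-1}(n)$ whose representations have order $k-1$.

Take a deterministic one-tape machine running in $(k-1)$-exponential time, and an input $w$. Choose $n$ polynomial in $|w|$ so that the machine halts in fewer than $N$ steps and a cyclic tape of $N$ cells suffices. Repeat halting configurations, and record the state in the scanned cell. If the tape is rotated by one cell at each step, each new cell is a function $\delta$ of the old cells at positions `X`, `X'` and `X''`.

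Let time run from $N-1$ down to 0. Let $w_0,\dots,w_r$ be the initial non-blank cells, with the state recorded in $w_0$. Define `num_0` as `zero` and each `num_(i+1)` as `succ num_i`, with one rule per component. Add the following rules, where `a`, `b`, `c` range over cell contents and `yes` ranges over contents with an accepting state.

```
cell_(w_i) T X      :- last T, eq X num_i.
cell_blank T X      :- last T, neq X num_0, ..., neq X num_r.
cell_(δ(a,b,c)) T X :- more T, cell_a T' X, cell_b T' X', cell_c T' X''.
acc X               :- cell_yes zero X.
acc X               :- more X, acc X'.
g                   :- acc zero.
```

By induction on elapsed time, the `cell` predicates describe the computation. So `g` is true exactly when the machine accepts.

The only constants occurring inside arguments are zeros, successors and numerals, and none of them depends on the head of a rule in which it occurs as an argument. The program is therefore simple. It has order $k$ and, for fixed $k$, can be constructed in polynomial time. ∎
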